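# Emulating digital gates to arbitrary accuracy with weak analog control and always-on van der Waals interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct pulse sequences that apply any layer of one- and two-qubit gates to a static Rydberg array while its full long-range interaction stays on. They use no ancillas, and the global Rabi frequency and local detunings may be arbitrarily weak. On a chain, an error ε per qubit is reached in time O(ε^{−10−κ}) for every κ > 0, whatever the number N of atoms. In any geometry, a total error ε is reached in time close to N⁵/ε. We also prove that the 1/r⁶ tail makes a power of 1/ε unavoidable, whereas for nearest-neighbour interactions a time O(ε^{−κ}) suffices in any dimension. The results are analytical and asymptotic, and the long-range protocol needs faster modulation as ε decreases.

## I. Introduction

Analog neutral atom processors control large registers with a few laser fields. Their interactions are fixed by the atomic positions and cannot be switched off. Even a single-qubit rotation is therefore a many-body control problem, unless the drive is much stronger than the interactions.

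Chevallier et al. [1] studied this problem for a bounded global drive and local detunings. They numerically optimised a global π/2 rotation on four qubits with nearest-neighbour (NN) interactions, and built one- and two-qubit gates from it. On eight qubits the rotation has fidelity 99.8–99.9%, which falls to 98.7% when the van der Waals tail is restored. Their work leaves open whether the error can be made arbitrarily small, how long that takes, and how to treat higher dimensions.

Other approaches remove part of the difficulty by assumption. Refocusing [2] and its recent refinements [3,4] use local pulses that are fast compared with the interactions. Schemes for fixed Ising couplings drive individual qubits on a sparse graph [5]. The globally driven architecture of Cesa and Pichler [6] uses an ideal blockade and auxiliary atoms. Hu et al. [7] characterise universality under global control, but leave efficient compilation open. Werner [8] obtains polynomial overhead with less control than we use, namely a slow global drive and static local fields. His construction needs O(N²) qubits on a designed graph and couplings that grow with the computation.

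In this work we keep the complete Hamiltonian of Ref. [1], with one atom per qubit, and prove that no positive bound on the control amplitudes produces an error floor. The main step is to reverse the full interaction using weak fields. Weak pulses are slow, and during a slow pulse increasingly distant atoms become entangled. We show that on a chain the pulse errors can be made to shrink faster than this range grows.

Section II states the model and results. Sections III and IV construct selective spin flips and use them to reverse the interactions. Section V builds gate layers, and Section VI proves the lower bound. Sections VII and VIII discuss limitations and open questions.

## II. Rydberg arrays with bounded controls

### A. Model and error measures

With ħ = 1 and n_j = (1 − Z_j)/2, the Hamiltonian is

$$
H(t)=\frac{\Omega(t)}2\sum_j[\cos\Phi(t)X_j-\sin\Phi(t)Y_j]-\sum_j\frac{\delta_j(t)}2Z_j+H_0, \tag{1}
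$$

$$
H_0=\sum_{i<j}J_{ij}n_in_j=\sum_{i<j}K_{ij}Z_iZ_j+\sum_jh_jZ_j+\text{const}.
$$

Here K_ij = J_ij/4 and h_j = −Σ_i K_ij. We choose units in which Σ_j |J_ij| ≤ 1 for every i. The controls obey 0 ≤ Ω ≤ Ω₀ and |δ_j| ≤ Δ₀, for arbitrary fixed Ω₀, Δ₀ > 0.

A *chain* is an array with |J_ij| ≤ C₀ d(i,j)^{−6}, where d is the lattice distance on a line or ring. A *layer* G is a tensor product of one-qubit gates and two-qubit gates. The two-qubit gates act on pairs whose couplings are known and satisfy |J_ij| ≥ J_min. On a chain these pairs are neighbours.

A *protocol* is a pulse of fixed duration, possibly drawn at random, with propagator U. Its *local error* is

$$
\varepsilon=\max_{j,\;P\in\{X,Y,Z\}}\big\|\mathbb E[U^\dagger P_jU]-G^\dagger P_jG\big\| . \tag{2}
$$

Its *diamond error* is the same expression maximised over all operators of norm one on the register and a reference system. Both cover all input states. Constants C, c and O(·) may depend on the fixed parameters, including κ below, but never on N or ε.

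### B. Main results

**Theorem 1.** Let κ > 0 and 0 < ε < 1.

(a) On a chain, every layer has a protocol with local error at most ε and duration at most Cε^{−10−κ}.

(b) On any array, every layer has a protocol with diamond error at most ε and duration at most CN⁵ε^{−1}(N/ε)^κ.

The only coupling values that the pulses depend on are those of the pairs receiving two-qubit gates.

**Theorem 2.** Suppose that J_ij = J on the edges of a graph of maximum degree d, and vanishes otherwise. Fix dt = 2π/(pJ) for an integer p > d. For every κ > 0, every layer has a deterministic protocol with local error at most ε and duration at most Cε^{−κ}. It consists of constant segments no shorter than dt. Global π/2 rotations need no detuning.

For a chain, p = 4 gives the step dt ≈ 1.6/J used in Ref. [1].

**Theorem 3.** Let J_ij = J/|i − j|⁶ on an open chain. Allow arbitrary detunings, and even individual drives of amplitude at most Ω₀. If T ≥ 1/Ω₀ and N ≥ CT³⁶, every protocol of duration T for any layer has local error at least cT^{−462}.

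A pulse shorter than 1/Ω₀ cannot approximate a global π/2 rotation, since ‖U†Z_jU − Z_j‖ ≤ Ω₀T. The optimal size-independent time for that rotation is therefore ε^{−Θ(1)} with the tail and ε^{−o(1)} without it.

### C. Local estimates

Throughout, tr denotes the normalised trace.

**Lemma 1.** A protocol with local error ε has error at most k²ε on Pauli strings of weight k. The fidelity F = |tr G†U| of Ref. [1] satisfies 𝔼F² ≥ 1 − Nε.

*Proof.* For a string P put P_G = G†PG, Δ_P = U†PU − P_G and ε_P = ‖𝔼Δ_P‖. Since Δ_P² = −Δ_P P_G − P_G Δ_P, we have ‖𝔼Δ_P²‖ ≤ 2ε_P. For strings with disjoint supports,

$$
\Delta_{PQ}=\Delta_PQ_G+P_G\Delta_Q+\Delta_P\Delta_Q .
$$

Cauchy–Schwarz gives √ε_{PQ} ≤ √ε_P + √ε_Q, which proves the first claim.

The squared moduli of the Pauli coefficients of UG† form a probability distribution with weight F² on the identity. By Eq. (2), the strings anticommuting with a given X_j or Z_j have expected weight at most ε/2. A union bound proves the second claim. ∎

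We write extensive operators as A = Σ_I A_I, with A_I supported in the set I, and put

$$
\|A\|_{\rm loc}=\max_j\sum_{I\ni j}\|A_I\| .
$$

For such operators, O(·) refers to this norm. The commutator [A_I, B_{I′}] is assigned to I ∪ I′. If the sets of A and B have at most k and l elements, then ‖[A,B]‖_loc ≤ 2(k+l)‖A‖_loc‖B‖_loc. Nested commutators of order m thus grow at most as C^m m!, so Lie series with a small generator converge uniformly in N.

The size of an observable is measured by

$$
D_j(O)=\max_{P}\|[P_j,O]\|,\qquad L(O)=\sum_jD_j(O).
$$

Averaging O over conjugation by the Pauli operators on I changes it by at most Σ_{j∈I} D_j(O), and the result commutes with A_I. Hence

$$
\sum_I\|[A_I,O]\|\le2\sum_I\|A_I\|\sum_{j\in I}D_j(O)\le 2\|A\|_{\rm loc}L(O). \tag{3}
$$

## III. Realising selective spin flips

We first flip a set S of *targets* while the remaining atoms, the *spectators*, evolve diagonally. The pulse combines three known tools: addressing by modulation [9], composite hyperbolic secant sweeps [10,11], and random decoupling [12].

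### A. The pulse

Let a > 0 be small, and set w₀ = aΔ₀/8 and τ₀ = 6w₀^{−2} ln(1/a). A *sweep* with parameter τ occupies the interval |t| ≤ 4τ ln(1/a) and uses the profiles

$$
w(t)=w_0\,\mathrm{sech}(t/\tau),\qquad \omega(t)=2\tanh(t/\tau).
$$

A *slot* consists of three sweeps, with τ = τ₀, 2τ₀, τ₀. Its duration is t_π = Θ(a^{−2} ln²(1/a)).

**Fast modulation –** Choose ν ∈ [Ω₀/2a, Ω₀/a] so that each sweep contains a whole number of periods. Let θ start at π/2 and advance at rate ν, and write ⟨·⟩ for the average over θ at fixed t. Define

$$
\alpha=-a\cos\theta,\qquad \beta=\frac{\chi(t)}\nu\sin\theta,\qquad c_1=\langle\cos\alpha\rangle,\qquad c_2=\langle\cos^2\alpha\rangle .
$$

The envelope χ is fixed by

$$
\chi\,\langle\cos\theta\,\sin(a\cos\theta)\cos\beta\rangle=w(t). \tag{4}
$$

The left side equals aχ/2 + O(a³), where the remainder also has χ-derivatives O(a³). So there is a smooth solution with 0 ≤ χ ≤ Δ₀/2, χ̇ = O(a²) and bounded higher derivatives.

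**Random phases –** Divide each sweep into equal steps of length t₀ = Θ(1/Δ₀). At every interior node, give each spectator l an independent uniform phase φ_l. At the two end nodes take φ_l = 0 mod 2π. Join successive values along the shorter arc, using a fixed smooth profile whose derivatives all vanish at the nodes.

**Hamiltonian –** We apply

$$
H=H_d+\frac{\dot\alpha}2\sum_jY_j+\frac{\dot\beta}2\sum_{k\in S}Z_k,\qquad
H_d=H_0+\frac1{2c_1}\Big(\omega\sum_jZ_j+\sum_{l\notin S}\dot\varphi_lZ_l\Big). \tag{5}
$$

The term containing ω needs no detuning. It is generated by the laser phase Φ in a frame rotating about Z, and this frame equals the laboratory frame at both ends because ω is odd. The other terms respect the amplitude bounds if t₀Δ₀ is a large enough constant.

### B. The effective Hamiltonian

**Lemma 2.** After a change of frame, Eq. (5) becomes

$$
\tilde H_0+\frac\omega2\sum_jZ_j+\sum_{l\notin S}\frac{\dot\varphi_l}2Z_l+\frac w2\sum_{k\in S}X_k+\frac{a^2}2\sum_{i<j}K_{ij}X_iX_j+O(a^4), \tag{6}
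$$

where H̃₀ = c₂ Σ K_ij Z_iZ_j + c₁ Σ h_jZ_j. At the ends of a sweep, the frame change is a product of two deterministic unitaries with generators O(a²). A remainder term assigned to I depends only on the phases of atoms in I during the current step.

*Proof.* Pass to the frame exp(−iα ΣY_j/2) exp(−iβ Σ_S Z_k/2). This replaces Z_j by

$$
\zeta_j=Z_j\cos\alpha-\sin\alpha\,(X_j\cos\beta_j-Y_j\sin\beta_j),
$$

with β_j = β on S and β_j = 0 elsewhere. The new Hamiltonian is

$$
H_d(\zeta)+\frac{\dot\beta}2\sum_{k\in S}(\zeta_k-Z_k).
$$

Replacing β̇ by χ cos θ costs O(a⁴). Write the result as H̄ + A, with H̄ independent of θ and ⟨A⟩ = 0.

The map θ → π − θ reverses only α, and θ → −θ reverses only β. These symmetries and Eq. (4) give

$$
\langle\zeta_j\rangle=c_1Z_j,\qquad
\langle\zeta_i\zeta_j\rangle=c_2Z_iZ_j+\tfrac{a^2}2X_iX_j+O(a^4),\qquad
\langle\chi\cos\theta\,(\zeta_k-Z_k)\rangle=wX_k .
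$$

Thus H̄ has the form (6). The operator A and its t-derivatives at fixed θ are O(a). Moreover, A is even in θ up to O(a²), because its leading terms are proportional to cos θ and cos 2θ.

We remove A by a high-frequency transformation, as in Ref. [13]. Take the frame e^{−iΞ}, with Ξ = Ξ₁ + Ξ₂ + Ξ₃ given by the zero-mean solutions of

$$
\begin{aligned}
\nu\partial_\theta\Xi_1&=A,\\
\nu\partial_\theta\Xi_2&=i[\Xi_1,\bar H]-\partial_t\Xi_1,\\
\nu\partial_\theta\Xi_3&=i[\Xi_2,\bar H]-\partial_t\Xi_2+\tfrac i2\big([\Xi_1,A]-\langle[\Xi_1,A]\rangle\big).
\end{aligned}
$$

Then Ξ_m = O(a^{m+1}), and the transformed Hamiltonian is

$$
\bar H+A+i[\Xi,\bar H+A]-\dot\Xi-\tfrac i2[\Xi,\dot\Xi]+O(a^4)=\bar H+\tfrac i2\langle[\Xi_1,A]\rangle+O(a^4).
$$

The leading part of Ξ₁ is odd in θ, so the last average is also O(a⁴).

At the ends of a sweep, α = 0, β = O(a⁵), and all derivatives of the φ_l vanish. This gives the claim about the frame. The claim about dependence holds for H_d and is preserved by commutators and derivatives. ∎

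Now pass to the frame Π_{l∉S} e^{−iφ_lZ_l/2}, which is trivial at both ends. Equation (6) becomes H_ref + V_S + V + O(a⁴). Here V_S contains the couplings between targets, and V contains the XX terms involving a spectator, rotated by the random phases. The reference Hamiltonian is

$$
H_{\rm ref}=\tilde H_{\rm sp}+\frac\omega2\sum_{l\notin S}Z_l+\frac12\sum_{k\in S}\big[(E_k+\omega)Z_k+wX_k\big]. \tag{7}
$$

The operator H̃_sp is the part of H̃₀ supported on spectators, and

$$
E_k=2c_1h_k+2c_2\sum_{l\notin S}K_{kl}Z_l,\qquad \|E_k\|\le1 .
$$

For each spectator configuration, Eq. (7) describes independent two-level systems.

### C. A flip that is independent of the local field

**Lemma 3.** Over one slot, the propagator of [(E + ω)Z + wX]/2 is Π + O(a²), uniformly for |E| ≤ 1. Here Π is a π rotation about an equatorial axis that does not depend on E.

*Proof.* A sweep is the solvable Demkov–Kunike model [10], and we recall the calculation because its phase matters. Put x = t/τ, e = Eτ/2, g = w₀τ/2 and y = (1 + tanh x)/2. Write the state as (e^{−iλ}b₁, e^{iλ}b₂), with λ = ex + τ ln(2 cosh x). The Schrödinger equation gives

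$$
i\,b_1'=g\,y^{-1/2+i(e-\tau)}(1-y)^{-1/2-i(e+\tau)}b_2,
$$

$$
y(1-y)b_1''+[\gamma-(1+2i\tau)y]\,b_1'+g^2b_1=0,\qquad \gamma=\tfrac12+i(\tau-e),
$$

where primes denote y-derivatives. The solution starting from (1,0) is b₁ = ₂F₁(μ₊, μ₋; γ; y), with μ_± = i(τ ± ρ) and ρ = √(τ² − g²). Gauss's formulas at y = 1 give

$$
|b_1|^2=\frac{\cosh\pi(\rho+e)\cosh\pi(\rho-e)}{\cosh\pi(\tau+e)\cosh\pi(\tau-e)}\le4\exp(-\pi g^2/\tau)=O(a^4),
$$

$$
b_2=\frac ig\,\frac{\Gamma(\frac12+i(\tau-e))\,\Gamma(\frac12+i(\tau+e))}{\Gamma(\mu_+)\Gamma(\mu_-)} .
$$

Truncating at |x| = x₀ = 4 ln(1/a) changes these amplitudes by O(g exp(−x₀)) = O(a²). Returning to the original amplitudes adds the phase λ(x₀) + λ(−x₀) to b₂, which does not depend on E.

By Stirling's formula, arg Γ(½ + iv) = v ln v − v + O(1/v). The off-diagonal phase of a sweep is therefore

$$
\Theta_\tau(E)=\mathrm{const}_\tau+\tau\sum_\pm(1\pm E/2)\ln(1\pm E/2)+O(1/\tau).
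$$

The three sweeps together have off-diagonal phase π + 2Θ_{τ₀} − Θ_{2τ₀}. Its dependence on E is O(1/τ₀) = O(a²). ∎

We call Π^{⊗S} exp(−it_π H̃_sp) the *ideal slot*.

### D. Protecting the spectators

The perturbation V has strength a² and acts for longer than a^{−2}, so it cannot be neglected. The random phases reduce its error rate to a⁴.

**Lemma 4.** Let O(t) be an observable O evolved backwards from the end of a slot under H_ref, and let L = sup_t L(O(t)). Then

$$
\big\|\mathbb E[U^\dagger OU]-U_{\rm ref}^\dagger OU_{\rm ref}\big\|\le Ca^4t_\pi L+\int\|[V_S,O(t)]\|\,dt . \tag{8}
$$

*Proof.* Different sweeps use independent phases, and averaged conjugation is a contraction. It is therefore enough to treat one sweep. By Eq. (3), the frame changes at its ends cost O(a²L), which is absorbed in Eq. (8).

In the final frame, Duhamel's formula expresses the difference as

$$
i\int\mathbb E\big[U(t)^\dagger[V_S+V(t)+O(a^4),O(t)]\,U(t)\big]dt .
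$$

Equation (3) bounds the remainder. It also bounds the contribution of V during the first and last steps by O(a²L).

Let t lie between two interior nodes m and m + 1, and consider a term V_jl with l a spectator. Define Ũ(t) by deleting, from node m − 1 onwards, all terms of V and of the remainder whose sets contain l. They have total norm O(a²) and act for at most 2t₀, so ‖U(t) − Ũ(t)‖ = O(a²).

The phase φ_l(t) is uniform, and it is independent of Ũ(t) and of the phases of all other atoms. The average of V_jl over this phase vanishes, and O(t) is deterministic. Hence 𝔼[Ũ†[V_jl, O(t)]Ũ] = 0.

The term therefore contributes at most Ca² 𝔼‖[V_jl, O(t)]‖ to the integrand. Summing with Eq. (3) gives Ca⁴L. ∎

## IV. Reversing the interactions

**Proposition 5.** For s ≥ 0 in a fixed bounded interval, consider the unitaries

$$
e^{+isH_0}\qquad\text{and}\qquad\exp\Big(-is\sum_{(i,j)\in\mathcal M}K_{ij}Z_iZ_j\Big), \tag{9}
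$$

where 𝓜 is the set of pairs of a layer. On a chain, each has a protocol with local error ε and duration ε^{−10} polylog(1/ε). On any array, each has a protocol with diamond error ε and duration N⁵ε^{−1} polylog(N/ε).

### A. Refocusing with slow, sequential flips

We adapt Hadamard refocusing [2] so that the evolution *during* the flips cancels as well.

Divide the atoms into groups, namely the pairs of 𝓜 and the remaining single atoms. On a chain, cut the sequence of groups into blocks of between q and 2q − 1 groups, and colour each group by its position in its block. If there are fewer than q groups, use one block. Groups of equal colour are then at distance at least q. On a general array, take q = N and give every group its own colour.

An atom of colour g ≥ 1 gets the label c = 2g, or c = 2g + 1 if it is the second member of a pair. Let Q be the smallest power of two with Q ≥ 4q. For m modulo Q, let r_c(m) = (−1)^{c·m}, where the dot is the product of binary digit vectors.

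We perform two runs through m = 0, …, Q, with prescribed signs

$$
s_c^m=r_c(m)\quad\text{in the first run},\qquad s_c^m=(-1)^mr_c(m)\quad\text{in the second}.
$$

The transition from m to m + 1 has one slot for each label c = 2, …, Q − 1, in this order. Its targets are the atoms of label c if their sign changes. Otherwise the same pulse is applied with no targets. In the first run we also wait for a time t_m at each m < Q, with all controls off. The total duration is T = Θ(q²t_π).

Suppose first that the slots are ideal. Each atom is flipped an even number of times and Π² = −1, so the product is diagonal.

During a transition, the operator Z of an atom with label c carries the factor s_c^m before its slot, (s_c^m + s_c^{m+1})/2 during it, and s_c^{m+1} afterwards. The accumulated fields, and the couplings between distinct labels, are thus linear combinations of

$$
\sum s_c^m,\qquad\sum s_c^ms_{c'}^m,\qquad\sum s_c^{m+1}s_{c'}^m\qquad(c\ne c'),
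$$

summed over both runs. The first two sums vanish in each run by orthogonality of characters. The third has opposite signs in the two runs. So only the waits contribute to these terms.

For the reversal, take t₀ = 0 for the wait at m = 0, and t_m = s for all other m. Then Σ_m t_m r_c(m) = −s for every c ≠ 0, which reverses all fields and all couplings between distinct labels.

For the second unitary in Eq. (9), take t_m = 2s/Q for even m and t_m = 0 for odd m. Then Σ_m t_m r_c(m) equals s for c ∈ {0,1} and vanishes otherwise. Since r_c r_{c′} = r_{c⊕c′}, the couplings within the pairs survive.

In both cases we obtain Eq. (9), apart from ZZ rotations between different groups of the same colour. Their angles are at most T|K_ij|. On a chain they cause a local error O(Tq^{−6}), and on a general array they are absent.

### B. Error on a general array

Each slot has at most one target, so V_S = 0. Every operator of norm one has L ≤ 2N, also when it acts on a reference system. Lemmas 3 and 4, summed over the slots, bound the diamond error by

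$$
Ca^4TN=O\big(N^3a^2\ln^2(1/a)\big).
$$

Choosing a to make this at most ε proves the second claim of Proposition 5.

### C. Error on a chain

Assume that T ≤ q⁶, which we check at the end. We replace the physical slots by ideal ones one at a time. It then suffices to bound the error of each slot on an observable that has been evolved backwards through ideal slots and waits.

Starting from Z_j or σ_j^±, such an observable is, up to a phase, either Z_j or

$$
\sigma_j^\pm\exp\Big(i\sum_{l\ne j}\vartheta_lZ_l\Big),\qquad|\vartheta_l|\le2T|K_{jl}| .
$$

The operator Z_j of a spectator is conserved by H_ref. In the other cases, Eq. (7) shows that within the slot, up to a phase,

$$
O(t)=\sum_z e^{i\sum_l\vartheta_l(t)z_l}\,|z'\rangle\langle z|\otimes\bigotimes_{k\in S}o_k(z),\qquad
o_k(z)=u(E_k(z'))^\dagger\,p_k\,u(E_k(z)).
$$

Here z runs over spectator configurations. If j is a spectator, z_j is fixed and z′ is z with that spin flipped. Otherwise z′ = z. We have p_k = e^{iϑ_kZ} for k ≠ j, and p_j is σ^± or Z. The two-level propagator satisfies ‖∂_E u‖ ≤ T, and the angles ϑ_l(t) obey the same bound as before.

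Put x_l = min{1, T d(j,l)^{−6}} and x_j = 1. For k ≠ j we have ‖o_k − 1‖ ≤ Cx_k. Flipping a spectator l ≠ j changes o_k by at most C min{x_k, T d(k,l)^{−6}}. Therefore

$$
D_k\le Cx_k\quad(k\in S),\qquad D_l\le Cx_l+C\sum_{k\in S}\min\{x_k,\,Td(k,l)^{-6}\}\quad(l\notin S).
$$

We use the elementary bound

$$
\sum_{m\ge1}\min\{x,\,Tm^{-6}\}\le Cx^{5/6}T^{1/6}.
$$

Since the targets are q apart and T ≤ q⁶, the (m+1)-th target on either side of j has x_k ≤ m^{−6}. It follows that

$$
L(O(t))\le CT^{1/6},\qquad\sum_{k\in S}D_k(O(t))\le C .
$$

The second bound and Eq. (3) give ‖[V_S, O(t)]‖ ≤ Cq^{−6}.

By Lemma 3, replacing the full-slot propagator u by Π costs

$$
C\sum_{k\in S}\min\{a^2,x_k\}\le Ca^{5/3}\le Ca^4t_\pi T^{1/6}.
$$

Adding Lemma 4 and summing over the slots, the local error is at most

$$
C\big(a^4T^{7/6}+Tq^{-6}\big),\qquad T=\Theta\big(q^2a^{-2}\ln^2(1/a)\big). \tag{10}
$$

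For small η take q = ⌈η^{−11/6}⌉ and a = η^{19/6}. Then T = Θ(η^{−10} ln²(1/η)) ≤ q⁶, and the error is O(η ln³(1/η)). This completes the proof of Proposition 5. ∎

## V. Realising layers of gates

### A. Global rotations

We use a standard fact about semigroups in nilpotent groups [14], and include its proof. Let 𝒢_n be the group of exponentials of Lie polynomials in finitely many free generators, with degrees above n discarded. A *dilation* multiplies all generators by λ > 0.

**Lemma 6.** If a subsemigroup 𝒯 of 𝒢_n is invariant under dilations and contains elements with every possible degree-one part, then 𝒯 = 𝒢_n.

*Proof.* The case n = 1 is the hypothesis. By induction, 𝒯 covers 𝒢_n modulo the central subgroup 𝒵 of degree n. The logarithms of 𝒯 ∩ 𝒵 form a convex cone.

Let u and v be homogeneous Lie polynomials of degrees 1 and n − 1. Choose x, x′, y, y′ ∈ 𝒯 equal to e^u, e^{−u}, e^v, e^{−v} modulo 𝒵. Then

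$$
x^my^mx'^my'^m=\exp(m^2[u,v]+mz)
$$

for a fixed central z. The closure of the cone therefore contains all ±[u,v], and these span log 𝒵. A dense convex cone in a finite-dimensional space is the whole space, so 𝒯 contains 𝒵. ∎

Take the generators −iH₀ and −iΣY_j/2. Let 𝒯 be generated by the pulses exp[−it(H₀ + uΣY_j/2)] and the reversals e^{itH₀}, with t ≥ 0 and |u| ≤ Ω₀. Lemma 6 provides a finite product whose dilation equals the global rotation RY(λ) = exp(−iλΣY_j/2) through order λⁿ. This *cycle* depends only on n and Ω₀.

Evolve a single-site operator through all or part of a cycle. By the commutator counting of Section II C, the term of order m consists of Pauli strings of weight O(m), whose coefficients have absolute sum at most (Cλ)^m. For small λ, a full cycle thus has local error O(λ^{n+1}). Every intermediate observable Σ_P O_P P also satisfies Σ_P |O_P| wt(P)² ≤ C.

Now perform each reversal by Proposition 5, with local error ε′ and fresh randomness. By Lemma 1 this adds O(ε′) per cycle. Choose λ so that π/(2λ) is an integer, and repeat the cycle that many times. Ideal rotations preserve single-site operators, so we obtain RY(π/2) with local error

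$$
O(\lambda^n+\varepsilon'/\lambda).
$$

Take λ of order ε^{1/n} and ε′ of order ελ. For large enough n, the duration is O(ε^{−10−κ}). The inverse rotation is obtained in the same way.

For the diamond error, take λ of order (ε/N)^{1/n}. With exact reversals, W = UG† has L(W) = O(ε), so Pauli averaging shows that W is within O(ε) of a phase. Each of the O(1/λ) reversals is then given diamond error of order ελ. This yields the time in Theorem 1(b).

### B. Local and two-qubit gates

Apply constant local detunings for a time π/Δ₀ with Ω = 0, and then reverse H₀ for the same time. This gives any layer of Z rotations. As in Ref. [1], combining these with RY(±π/2) gives every single-qubit layer.

The second unitary of Eq. (9), at s = 1, applies e^{−iψZZ} to each pair, with J_min/4 ≤ |ψ| ≤ 1/4. Conjugation by X_i reverses ψ. Since X_i and Z_iZ_j generate su(2), an Euler decomposition gives

$$
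e^{-i\psi Z_iZ_j}e^{-i\gamma X_i}e^{i\psi Z_iZ_j}=e^{-i\gamma_1X_i}e^{-i\vartheta Z_iZ_j}e^{-i\gamma_2X_i},\qquad|\sin\vartheta|=|\sin\gamma\sin2\psi| .
$$

By choosing γ separately on each pair, we obtain any angles |ϑ| ≤ J_min/2. Boundedly many repetitions give arbitrary angles. Three ZZ rotations and single-qubit gates give any two-qubit gate [15].

An arbitrary layer is therefore a bounded product of the operations already constructed. Under their ideal action, a single-site observable stays inside its pair. By Lemma 1, the local errors add up to a constant factor, and diamond errors add directly. This proves Theorem 1. ∎

As an application, the SWAP and Givens SWAP networks used for quantum chemistry in Ref. [1] have O(N) layers. With the full tail present, they run to diamond error ε in time O(N⁷ε^{−1}(N/ε)^κ).

### C. Nearest-neighbour interactions

We now prove Theorem 2. Let σ⁺ = |1⟩⟨0|, and let Π_{j,m} project onto the states in which atom j has m excited neighbours. Put A_m = Σ_j σ_j⁺Π_{j,m}. In the interaction picture of H₀, the drive is

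$$
f(t)\sum_{m=0}^de^{imJt}A_m+\text{h.c.},\qquad|f|=\Omega/2 .
$$

This picture agrees with the laboratory frame after each period 2π/J.

Let f take the value f_k on the k-th of the p steps in a period. The first-order coefficient of A_m is

$$
\Big(\int_0^{dt}e^{imJt'}dt'\Big)\sum_{k=0}^{p-1}f_ke^{2\pi imk/p}.
$$

Since p > d, these d + 1 complex numbers can be prescribed freely. Apply Lemma 6 to the semigroup generated by the one-period propagators, with generators i(A_m + A_m†) and A_m − A_m†. We obtain a cycle equal to RY(λ) through order n.

Here a dilation scales the amplitude and leaves the duration unchanged, so the amplitude bound holds for small λ. The estimate of Section V A gives RY(±π/2) with local error O(λⁿ) in time O(1/λ).

Local Z rotations are exact over whole periods [1], so all single-qubit layers follow. For two-qubit gates, colour the groups with boundedly many colours so that coupled groups differ. Use the waits of Section IV A, each lengthened by one period, and perform the flips as single-qubit layers. Then proceed as in Section V B. There are boundedly many operations, each of finite range, so Lemma 1 applies again. ∎

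## VI. Effect of the long-range tail

We now prove Theorem 3. Two distant parts of the chain see each other as a nearly uniform detuning. To decouple them, their responses to that detuning must be orthogonal functions of time. A bounded drive allows only polynomially many nearly orthogonal responses.

Fix one realisation of the pulse. In this section O(t) = U(t)OU(t)†.

**Locality –** Let O and B be single-site operators of norm one at distance d. For t ≤ T we claim that

$$
\|[O(t),B]\|\le\Lambda(1+d)^{-7/2},\qquad\Lambda=CT^6 . \tag{11}
$$

As in Ref. [16], split the couplings at a range ℓ. With the longer couplings deleted, the Lieb–Robinson bound [17] limits the commutator to 2e^{vT−d/ℓ}. The constant v depends only on max_i Σ_j |J_ij|, since on-site terms can be removed by an interaction picture.

The truncated observable thus has L ≤ CℓT. By Duhamel's formula and Eq. (3), restoring the long couplings changes it by at most CT²ℓ^{−4}. The choice ℓ = d/(vT + 4 ln d) gives Eq. (11), which is trivial when this ℓ is below one. The proof also applies when some couplings are removed.

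It follows that |tr(P_k Z_i(t))| ≤ Λ(1 + |i − k|)^{−7/2} for every single-site Pauli operator P_k. Define the response

$$
g_i(t)=\sum_k\mathrm{tr}\big(Z_kZ_i(t)\big).
$$

The operator Σ_k Z_k commutes with every term of H except the bounded drive. After enlarging Λ by a constant factor, we have

$$
g_i(0)=1,\qquad|g_i|\le\Lambda,\qquad|\dot g_i|\le\Lambda,\qquad\Lambda T\ge1 . \tag{12}
$$

**A distant pair –** Take sites i < j at a large distance r, and cut the chain midway between them. Let V be the sum of the ZZ terms crossing the cut, and let a superscript 0 denote evolution without V. A site at distance x from the cut couples across it with total strength O((1+x)^{−5}). For O at i or j, Eq. (11) therefore gives

$$
\|[V,O^0(t)]\|\le C\Lambda r^{-7/2},\qquad\|O(t)-O^0(t)\|\le CT\Lambda r^{-7/2}. \tag{13}
$$

Consider μ(t) = tr(Y_i⁰(t) Z_j⁰(t) X_i(t)). It satisfies μ(0) = 0 and

$$
\dot\mu=-i\,\mathrm{tr}\big([Y_i^0Z_j^0,V]\,X_i(t)\big).
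$$

By Eq. (13), replacing X_i(t) by X_i⁰(t) costs O(TΛ²r^{−7}). The trace then factorises across the cut. Using [X_i⁰, Y_i⁰] = 2iZ_i⁰, we find

$$
\dot\mu=2\sum_{k\ \rm left}\ \sum_{l\ \rm right}K_{kl}\,c_{ik}c_{jl}+O(T\Lambda^2r^{-7}),\qquad c_{ik}=\mathrm{tr}\big(Z_kZ_i^0(t)\big).
$$

Call k *near* if |k − i| ≤ r/4, and l *near* if |l − j| ≤ r/4. There are three cases.

- If neither is near, both coefficients are O(Λr^{−7/2}), and the couplings across the cut have a bounded sum.
- If exactly one is near, then K_kl = O(r^{−6}), and the far index contributes O(Λr^{−5/2}).
- If both are near, K_kl differs from Jr^{−6}/4 by O(r^{−7}(|k − i| + |l − j|)).

By Eqs. (11) and (13), the sum of c_ik over near k is g_i + O(TΛr^{−5/2}). Integrating in time, we obtain

$$
\mu(T)=\frac J{2r^6}\int_0^Tg_ig_j\,dt+O(T^2\Lambda^2r^{-7}). \tag{14}
$$

The ideal operator GX_iG† lies to the left of the cut, so it is orthogonal to Y_i⁰Z_j⁰. Cauchy–Schwarz gives

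$$
|\mu(T)|^2\le e_i^2:=\mathrm{tr}\big[(X_i(T)-GX_iG^\dagger)^2\big]. \tag{15}
$$

**Too many responses –** By Eq. (12), ‖g_i‖² ≥ 1/(3Λ) in L²[0,T]. The unit vectors f_i = g_i/‖g_i‖ therefore have Lipschitz constant at most √3 Λ^{3/2}.

Let 𝒫 project onto the step functions on m = ⌈√6 (ΛT)^{3/2}⌉ equal intervals. Then ‖f_i − 𝒫f_i‖² ≤ 3Λ³T³/m² ≤ ½, so ‖𝒫f_i‖² ≥ ½.

Choose M = 8m sites with spacing R. Cauchy–Schwarz for the operators 𝒫 and Σ_i |f_i⟩⟨f_i| gives

$$
\sum_{i,j}\langle f_i,f_j\rangle^2\ge\frac{(M/2)^2}m=2M .
$$

The diagonal terms sum to M. Hence some pair i ≠ j has

$$
\Big|\int_0^Tg_ig_j\,dt\Big|\ge\frac1{3\Lambda\sqrt M}.
$$

Take R = ⌈CT²Λ³√M⌉ with C large, so that the first term of Eq. (14) dominates for this pair. The chosen sites fit in the chain because MR = O(T^{143/4}). Since r ≤ MR, Eq. (15) gives e_i ≥ cT^{−903/4} at one of them.

This holds for every realisation, with the same set of M sites. On the other hand, B = GX_iG† acts on at most two sites. Lemma 1 then gives

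$$
\mathbb E\,e_i^2=2-2\,\mathrm{tr}\big(X_i\,\mathbb E[U^\dagger BU]\big)\le C\varepsilon .
$$

Thus CMε ≥ cT^{−903/2}. As M = O(T^{21/2}), we conclude that ε ≥ cT^{−462}. ∎

## VII. Experimental considerations

The protocols of Theorem 2 satisfy both the amplitude bounds and the minimum pulse length of Ref. [1]. Those of Theorem 1 satisfy the amplitude bounds only, because the modulation frequency ν ≈ Ω₀/a grows as the error decreases. Theorem 3 holds even with unlimited bandwidth.

Single-qubit layers in Theorem 1 require no calibration of the interactions. Their error bounds are unchanged by position disorder that is static during a run and respects the assumed coupling bounds.

We have not optimised constants or included decay and laser noise. The long-range sequences are far too long for present coherence times, and numerically optimised pulses remain the practical choice at moderate accuracy.

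## VIII. Outlook

Weak global driving and weak local detunings suffice to emulate gate layers to any accuracy, with the complete van der Waals interaction present. On a chain the required time is independent of the register size and polynomial in the inverse error, and the tail rules out any subpolynomial dependence.

Three questions remain open. The optimal exponent for a global π/2 rotation lies between 1/462 and 10, and neither bound is likely to be sharp. We do not know whether Theorem 1 holds at fixed bandwidth. Finally, for planar arrays with the full tail we have only the polynomial time of Theorem 1(b). Observables spread over more atoms there, and the balance in Eq. (10) no longer gives a size-independent time.
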